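# On global-in-time weak solutions to a 2D viscous-plastic sea-ice model of Hibler type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hibler's sea-ice model, in which a viscous-plastic momentum equation is coupled to transport equations for the thickness and the concentration of the ice. Inertia and the ridging constraint are retained, and the transport equations contain no diffusion. The bulk viscosity is assumed to be at least $\zeta_0+\zeta_1P$, where $P$ is the ice strength and $\zeta_0,\zeta_1>0$ are arbitrarily small. We prove that weak solutions exist globally in time for large initial data, which may contain open water. The proof combines the variable reduction known from two-fluid models and non-resistive MHD with a local energy estimate along particle trajectories. To our knowledge, this is the first large-data global existence theorem for a Hibler-type model in which thickness and concentration evolve with the flow.

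## 1 Introduction

### 1.1 Background and governing equations

The model of Hibler [15] is the standard description of sea ice in climate simulations. It treats the ice cover as a compressible two-dimensional continuum that yields plastically. With the density of ice normalized to one, the equations in $Q=(0,T)\times\Omega$, $\Omega\subset\mathbb R^2$, are

$$\partial_th+\operatorname{div}(hu)=S_h,\tag{1.1}$$

$$\partial_tA+\operatorname{div}(Au)=S_A-\varpi,\qquad 0\le A\le1,\quad\varpi\ge0,\quad(1-A)\varpi=0,\tag{1.2}$$

$$h(\partial_tu+u\cdot\nabla u)=\operatorname{div}\sigma+\mathbf f.\tag{1.3}$$

The unknowns are the mean thickness $h$, the concentration $A$ and the velocity $u$. The sources $S_h,S_A$ describe freezing and melting, and $\mathbf f$ collects the external forces. The multiplier $\varpi$ describes ridging: converging ice that already covers the sea loses area and keeps its volume. We impose

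$$u|_{\partial\Omega}=0,\qquad(h,A,hu)|_{t=0}=(h_0,A_0,h_0u_0).\tag{1.4}$$

Let $\mathbb Du$ be the symmetric gradient. For a symmetric matrix $D$ and a fixed $e_0>0$, put

$$\mathbb LD=(\operatorname{tr}D)\mathbb I+2e_0^{-2}\big(D-\tfrac12(\operatorname{tr}D)\mathbb I\big),\qquad\Delta(D)=(\mathbb LD:D)^{1/2}.$$

Hibler's stress is $\sigma=\zeta\,\mathbb L\mathbb Du-\frac P2\mathbb I$, with $\zeta=P/(2\Delta(\mathbb Du))$ and ice strength

$$P=P_*\,h\,e^{-c_*(1-A)},\qquad P_*,c_*>0.\tag{1.5}$$

In [15], the viscosity $\zeta$ is confined between an upper bound and a positive lower bound. The purely plastic law is linearly ill-posed in divergent flow [14].

The analysis of this system is recent. Brandt, Disser, Haller-Dintelmann and Hieber [3] regularized $\Delta$ and included diffusion in the equations for $h$ and $A$. They obtained local strong solutions, and global ones near constant equilibria. Without diffusion, local strong solutions of regularized models were constructed by Liu, Thomas and Titi [19] and by Brandt [2].

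The global large-data results that we know of do not include the transport of $h$ and $A$. They concern the momentum equation (Dingel and Disser [9], Denk, Gmeineder and Hieber [8], Schneider [21]) or its elastic-viscous-plastic variants (Boutros, Liu, Thomas and Titi [1]). Global solvability of the coupled system for large data has remained open, even with a lower bound on the viscosity. We prove it under such a bound.

Our starting point is the variable reduction of Vasseur, Wen and Yu [24] and Novotný and Pokorný [20], which Li and Sun [16] applied to heat-conducting non-resistive MHD. If two densities move with one velocity, their ratio is constant along trajectories. Domination between them therefore persists, and the pressure becomes a function of one unknown. The pair $(h,A)$ has this structure up to ridging and sources.

### 1.2 Structural conditions

We keep (1.5) and consider stresses of the form

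$$\sigma=\Sigma(P,\mathbb Du)+P\,\Xi,\qquad\Xi\in\partial\Phi(\mathbb Du).\tag{1.6}$$

Here $\Phi$ is convex and Lipschitz on the symmetric matrices. The map $\Sigma$ is locally Lipschitz, takes symmetric values, and satisfies, for some $\zeta_0,c,C>0$,

$$\begin{cases}\Sigma(0,D)=\zeta_0\mathbb LD,\\ |\Sigma(P,D)-\Sigma(P',D)|\le C|P-P'|(1+|D|),\\ (\Sigma(P,D)-\Sigma(P,D')):(D-D')\ge c(1+P)|D-D'|^2.\end{cases}\tag{1.7}$$

The force consists of wind stress, water drag, sea-surface tilt and the Coriolis force:

$$\mathbf f=A\big(\tau_a+c_w|U-u|R_\theta(U-u)\big)+h\,(g-f_cu^\perp).\tag{1.8}$$

We assume $\tau_a,U,g\in L^\infty(Q;\mathbb R^2)$, $c_w\ge0$ and $f_c\in\mathbb R$. The matrix $R_\theta$ is the rotation by an angle $|\theta|\le\pi/2$. The surface stresses are weighted by $A$, following [5].

Finally, $S_h=h\,s(t,h,A)$ and $S_A=S_A(t,h,A)$. The functions $s$ and $S_A$ are bounded, measurable in $t$, and uniformly Lipschitz in $(h,A)\in[0,\infty)\times[0,1]$, with

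$$S_A(t,h,0)\ge0,\qquad S_A(t,h,A)\le Ch.\tag{1.9}$$

**Remark 1.1.** Let $\zeta_0,\zeta_1,\delta>0$ be arbitrary. Two examples of (1.6)–(1.7) are

$$\Sigma=\max\Big\{\zeta_0+\zeta_1P,\ \frac{P}{2\sqrt{\Delta^2+\delta^2}}\Big\}\mathbb LD-\frac P2\mathbb I,\qquad\Phi=0,$$

$$\Sigma=(\zeta_0+\zeta_1P)\mathbb LD-\frac P2\mathbb I,\qquad\Phi=\frac\Delta2.$$

The first is the usual regularized law with a lower cut-off on the viscosity. If $\zeta$ denotes the maximum, then $\zeta$ and $\partial_\Delta(\zeta\Delta)$ are at least $\min\{1,4\zeta_1^2\delta^2\}(\zeta_0+\zeta_1P)$, which gives $(1.7)_3$. The second is the unregularized plastic law with a small added viscous stress. Other bounded convex yield sets correspond to other choices of $\Phi$.

**Remark 1.2.** Let $f_g(t,H)$ be a growth rate such that $f_g$ and $(1+H)\partial_Hf_g$ are bounded, and let $\nu,h_c>0$. Then

$$s=\frac{Af_g(t,h/A)+(1-A)f_g(t,0)}{\max\{h,\nu\}},\qquad S_A=\min\Big\{1,\frac h\nu\Big\}\frac{f_g(t,0)_+}{h_c}(1-A)-\frac A2\,s_-$$

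are admissible. They coincide with Hibler's sources wherever $h\ge\nu$.

## 2 Weak formulation and main result

### 2.1 Definition of weak solutions

**Definition 2.1.** We call $(h,A,u)$ a weak solution to (1.1)–(1.6) in $Q$ if the following hold.

- *Regularity.* We have $h\ge0$, $0\le A\le\min\{1,Ch\}$ for some constant $C$, and
$$h\log^2(e+h),\ h|u|^2\in L^\infty(0,T;L^1(\Omega)),\qquad u\in L^2(0,T;H^1_0(\Omega)),\qquad h|\mathbb Du|^2\in L^1(Q).$$

- *Balance of thickness and concentration.* There is $\varpi\in L^2(Q)$, with $\varpi\ge0$ and $(1-A)\varpi=0$, such that for all $\phi\in C_c^\infty([0,T)\times\overline\Omega)$,
$$\int_Q\big(h\partial_t\phi+hu\cdot\nabla\phi+S_h\phi\big)=-\int_\Omega h_0\phi(0),$$
$$\int_Q\big(A\partial_t\phi+Au\cdot\nabla\phi+(S_A-\varpi)\phi\big)=-\int_\Omega A_0\phi(0).$$

- *Balance of momentum.* There is $\Xi\in L^\infty(Q)$, with $\Xi\in\partial\Phi(\mathbb Du)$ a.e. on $\{h>0\}$, such that $\sigma=\Sigma(P,\mathbb Du)+P\Xi$ satisfies, for all $\psi\in C_c^\infty([0,T)\times\Omega;\mathbb R^2)$,
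$$\int_Q\big(hu\cdot\partial_t\psi+(hu\otimes u-\sigma):\nabla\psi+(\mathbf f+S_hu)\cdot\psi\big)=-\int_\Omega h_0u_0\cdot\psi(0).$$

- *Energy inequality.* For a.e. $\tau\in(0,T)$,
$$\frac12\int_\Omega h|u|^2(\tau)+\int_0^\tau\!\!\int_\Omega\sigma:\mathbb Du\le\frac12\int_\Omega h_0|u_0|^2+\int_0^\tau\!\!\int_\Omega\Big(\mathbf f\cdot u+\frac12S_h|u|^2\Big).\tag{2.1}$$

### 2.2 Main result

**Theorem 2.1.** *Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain, let $T>0$ be arbitrary, and assume the conditions of Section 1.2. Suppose that, for some $C_*>0$,*

$$h_0\ge0,\qquad h_0\log^2(e+h_0),\ h_0|u_0|^2\in L^1(\Omega),\qquad0\le A_0\le\min\{1,C_*h_0\}.\tag{2.2}$$

*Then (1.1)–(1.6) has a weak solution in the sense of Definition 2.1.*

**Remark 2.1.** The ratio $h/A$ is the thickness of the floes. The domination condition in (2.2) says that the initial floes have thickness at least $1/C_*$. It allows open water, $h_0=A_0=0$, on any measurable set.

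The proof rests on three observations.

- The ratio $h/A$ is not conserved, and $h$ is not known to be square integrable, so the compactness lemmas of [20, 24] do not apply. The reduction itself survives. Along a trajectory, $h$, $A$ and $P$ are Lipschitz functionals of one scalar, the history of the Jacobian, and domination persists (Lemma 3.1).

- The reduction can also be used in reverse: a density multiplied by a transported quantity is again a density. We construct a transported $\lambda\ge\log h$ with $h\lambda^2\in L^\infty(0,T;L^1)$. By Trudinger's inequality, this is exactly enough to control the flux of kinetic energy.

- The law (1.6) has no effective viscous flux identity and gives no pressure estimate. Instead we follow a small ellipse carried by the linearized flow. The kinetic energy inside it, taken modulo affine motions, bounds the oscillation of $\mathbb Du$ by that of $P$. The reduction bounds the oscillation of $P$ by the earlier oscillation of $\operatorname{div}u$, and Gronwall's lemma closes the estimate.

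Several tools come from elsewhere. Propagation of compactness for transported stresses goes back to Lions and Masmoudi [18]. Estimates off a small set of bad trajectories appear in Crippa and De Lellis [6] and Bresch and Jabin [4]. Neighbourhoods moving with the flow were used by Vasseur [23]. Lemma 5.2 is a simple case of a square function estimate of Dorronsoro type [10]. Orlicz estimates for planar compressible flows are used in [11, 17].

Section 3.1 constructs approximate solutions, and Section 3.2 gives uniform estimates. Section 3.3 proves strong convergence, and Section 3.4 passes to the limit. Section 4 discusses the hypotheses, and Section 5 contains three auxiliary lemmas.

## 3 Existence of weak solutions

Functions on $\Omega$ are extended by zero to $\mathbb R^2$.

### 3.1 Approximation scheme

We first solve (1.1)–(1.2) along a single trajectory with Jacobian $J$.

**Lemma 3.1.** *Let $J\in W^{1,1}(0,T)$ be positive on $[0,T]$, with $J(0)=1$. Let $h_0\ge0$ and $0\le A_0\le\min\{1,C_*h_0\}$ be numbers. There is a unique absolutely continuous pair $(h,A)$ with these initial values such that*

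$$(hJ)'=JS_h,\qquad(AJ)'=J(S_A-\varpi),\qquad0\le A\le1,\quad\varpi\ge0,\quad(1-A)\varpi=0.$$

*With $C$ independent of $J,h_0,A_0$,*

$$C^{-1}h_0\le hJ\le Ch_0,\qquad A\le Ch,\qquad\varpi\le C+|J'/J|.\tag{3.1}$$

*For two such solutions with $h_0,h_0^*,J^{\pm1},(J^*)^{\pm1}\le k$,*

$$|h-h^*|(t)+|A-A^*|(t)\le C(k)\Big(|h_0-h_0^*|+|A_0-A_0^*|+\sup_{[0,t]}|J-J^*|\Big).\tag{3.2}$$

**Proof.** Extend $s$ and $S_A$ to $(h,A)\in\mathbb R^2$ by projecting onto $[0,\infty)\times[0,1]$. Put $m=hJ$ and $q=AJ$. By Skorokhod's reflection formula, the problem with the constraint $q\le J$ is equivalent to

$$m(t)=h_0+\int_0^tms,\qquad p(t)=A_0+\int_0^tJS_A,\qquad q(t)=p(t)-\sup_{[0,t]}(p-J)_+,$$

where $s$ and $S_A$ are evaluated at $(m/J,q/J)$.

Since $s$ is bounded, $m$ is comparable to $h_0$. The map $(p,J)\mapsto q$ is Lipschitz in the supremum norm. Picard iteration and Gronwall's lemma therefore give existence, uniqueness and (3.2).

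Where $q<0$, (1.9) gives $q'=JS_A(t,h,0)\ge0$. Hence $q\ge0$ throughout. Also $q\le p\le A_0+C\int_0^tm\le Cm$. Finally, $q'=J'$ a.e. on $\{q=J\}$, so $\varpi=S_A-J'/J$ there. $\square$

Without sources and for $A_0>0$, the formula gives $(h/A)(t)=\max\{h_0/A_0,\max_{[0,t]}h\}$. Thus the ratio is transported until ridging begins.

Let $\Phi_n$ be a mollification of $\Phi$ at scale $1/n$, and put $\Sigma_n(P,D)=\Sigma(P,D)+P\nabla\Phi_n(D)$. The maps $\nabla\Phi_n$ are monotone and uniformly bounded, so $\Sigma_n$ satisfies (1.7) uniformly in $n$. As $P$ is comparable to $h$,

$$|\Sigma_n(P,D)-\zeta_0\mathbb LD|\le Ch(1+|D|),\qquad\Sigma_n(P,D):D\ge c(1+h)|D|^2-Ch.\tag{3.3}$$

The domination $A\le Ch$ and the condition $\cos\theta\ge0$ give

$$|\mathbf f|\le Ch(1+|u|^2),\qquad\mathbf f\cdot u\le Ch(1+|u|^2).\tag{3.4}$$

Mollify $h_0$ and $A_0$ with the same kernel at scale $1/n$, and add $1/n$ to the thickness. The resulting $h_{0,n},A_{0,n}$ converge to $h_0,A_0$ in $L^1(\Omega)$. They satisfy $0\le A_{0,n}\le\min\{1,C_*h_{0,n}\}$ and, by Jensen's inequality, $\int h_{0,n}\log^2(e+h_{0,n})\le C$. Choose $u_{0,n}\in C_c^\infty(\Omega)$ with $\sqrt{h_{0,n}}u_{0,n}\to\sqrt{h_0}u_0$ in $L^2$.

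We leave (1.1)–(1.2) unchanged and replace (1.3) by

$$\int_\Omega h(\partial_tu+u\cdot\nabla u)\cdot\psi+\frac1n\int_\Omega\nabla^4u:\nabla^4\psi=\int_\Omega\big(\mathbf f\cdot\psi-\Sigma_n(P,\mathbb Du):\mathbb D\psi\big)\tag{3.5}$$

for all $\psi\in H_0^4(\Omega)$ and a.e. $t$.

**Lemma 3.2.** *Problem (1.1), (1.2), (3.5) with data $(h_{0,n},A_{0,n},u_{0,n})$ has a solution with $u\in H^1(0,T;L^2)\cap L^\infty(0,T;H^4_0)$. The functions $h,A$ are Lipschitz in $Q$, $\inf_Qh>0$, and $(h,A)$ is given by Lemma 3.1 along each trajectory of $u$.*

**Proof.** Let $\mathcal X$ be the space of $v\in C([0,T];C^2(\mathbb R^2;\mathbb R^2))$ that vanish outside $\Omega$. The flow of $v\in\mathcal X$ preserves $\Omega$. Applying Lemma 3.1 along it defines a Lipschitz solution $(h,A)$ of (1.1)–(1.2) with velocity $v$. By (3.2), this pair depends continuously on $v$ in the supremum norm. The bounds for $h^{\pm1}$, $\nabla h$ and $\nabla A$ depend on $v$ only through $\|v\|_{L^1(0,T;C^2)}$.

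Let $u=\mathcal Sv$ solve the linear problem

$$\int h(\partial_tu+v\cdot\nabla u)\cdot\psi+\frac1n\int\nabla^4u:\nabla^4\psi=\int\big(\operatorname{div}\Sigma_n(P,\mathbb Dv)+\mathbf f(h,A,v)\big)\cdot\psi,\qquad u(0)=u_{0,n}.$$

The forcing is bounded. Galerkin approximation, tested with $\partial_tu$, gives a unique solution in $H^1(0,T;L^2)\cap L^\infty(0,T;H^4_0)$. This space embeds compactly in $\mathcal X$. Hence $\mathcal S$ is compact, and it is continuous by uniqueness.

Suppose that $v=\kappa\mathcal Sv$ with $\kappa\in[0,1]$. Then $v$ solves (3.5) with the right-hand side and the initial velocity multiplied by $\kappa$. Testing with $v$ and using (3.3)–(3.4),

$$\frac{d}{dt}\frac12\int h|v|^2+\frac1n\int|\nabla^4v|^2\le C\int h(1+|v|^2).$$

So $v$ is bounded in $L^2(0,T;C^2)$, uniformly in $\kappa$. This bounds $h^{\pm1},\nabla h,\nabla A$, and then $v$ in $L^\infty(0,T;L^2)$. Consequently $v\cdot\nabla v$ and the forcing are bounded in $L^2(Q)$, and the linear estimate bounds $v$ in $\mathcal X$. Schaefer's theorem gives a fixed point. $\square$

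### 3.2 Uniform estimates

Denote these solutions by $(h_n,A_n,u_n)$, their flows by $X_n(t,y)$, and their Jacobians by $J_n(t,y)$. Test (3.5) with $u_n$. By (3.1), (3.3), (3.4) and Korn's inequality,

$$\sup_t\int_\Omega h_n(1+|u_n|^2)+\int_Q\Big(|\nabla u_n|^2+h_n|\mathbb Du_n|^2+\varpi_n^2+\frac1n|\nabla^4u_n|^2\Big)\le C.\tag{3.6}$$

Define a function that is constant along trajectories by

$$\lambda_n(t,X_n(t,y))=\log(e+h_{0,n}(y))+T\|s\|_\infty+\int_0^T|\operatorname{div}u_n(\tau,X_n(\tau,y))|\,d\tau.$$

Changing variables and using (3.1) and (3.6), we obtain

$$\lambda_n\ge1,\qquad h_n\le e^{\lambda_n},\qquad\sup_t\int_\Omega h_n\lambda_n^2\le C.\tag{3.7}$$

In particular, $h_n$ is bounded in $L^\infty(0,T;L\log^2L)$. Since $\log(e+h|u|)\le\log(e+h)+|u|$, the momentum $h_nu_n$ is bounded in $L^\infty(0,T;L\log L)$. Bounded subsets of $L\log L$ are precompact in $H^{-1}$ by Lemma 5.1. The equations bound the time derivatives of $h_n$, $A_n$ and $h_nu_n$ in $L^2(0,T;H^{-4})$. Along a subsequence, therefore,

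$$u_n\rightharpoonup u\ \text{ in }L^2(0,T;H_0^1),\qquad(h_n,A_n,h_nu_n)\to(h,A,hu)\ \text{ in }C([0,T];H^{-1}).\tag{3.8}$$

The limit of $h_nu_n$ is identified by pairing $h_n$ with $\phi u_n$ for smooth $\phi$. By equi-integrability, $h_n(t)$ and $A_n(t)$ also converge weakly in $L^1$ for every $t$.

By (3.8), both $\int_Qh_n|u_n|^2$ and $\int_Qh_nu_n\cdot u$ tend to $\int_Qh|u|^2$. So does $\int_Qh_n|u|^2$: Lemma 5.1 gives $\int h_n|v|^2\le C\|v\|_{H_0^1}^2$, which allows us to approximate $u$ by smooth fields. Hence

$$\int_Qh_n|u_n-u|^2\to0.\tag{3.9}$$

### 3.3 Strong convergence of $\{(h_n,A_n,\mathbb Du_n)\}_{n\ge1}$

#### 3.3.1 Choice of scales and trajectories

Write $(f)_\rho(x)$ for the mean of $f$ over the disc $B_\rho(x)$. Fix a radial $K\in C_c^\infty(B_1)$ with $0\le K\le1$, $K=1$ on $B_{1/2}$, and $|\nabla K|\le C\sqrt K$. Let $K_r$ be the associated mollifier of mass one. For $v\in H^1(\mathbb R^2;\mathbb R^2)$ and $R\in\mathbb N$, define

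$$G_r[v]=K_r*\nabla v,\qquad\beta_{r,R}[v](x)^2=\frac1{r^2|B_{Rr}|}\int_{B_{Rr}}|v(x+z)-v(x)-G_r[v](x)z|^2\,dz.$$

Pass to a subsequence such that $b_{j,R}=\lim_n\|\beta_{2^{-j},R}[u_n]\|_{L^2(Q)}^2$ exists for all $j,R\in\mathbb N$. By Lemma 5.2 and Fatou's lemma, $\sum_jb_{j,R}<\infty$. For each fixed $\rho$, the means $(h_n-h)_\rho$ and $(A_n-A)_\rho$ tend to zero in $L^1((0,T)\times\mathbb R^2)$.

We may thus choose dyadic $r_n\to0$ so slowly that, for every $R\in\mathbb N$ and with $\rho_n=r_n/(4R)$,

$$\begin{gathered}\|\beta_{r_n,R}[u_n]\|_{L^2(Q)}\to0,\qquad\|(h_n-h)_{\rho_n}\|_{L^1}+\|(A_n-A)_{\rho_n}\|_{L^1}\to0,\\ r_n^{-2}\int_Qh_n|u_n-u|^2\to0,\qquad r_n^{-6}n^{-1/6}\to0.\end{gathered}\tag{3.10}$$

Next choose $M_n\to\infty$ so slowly that, for every $R$,

$$e^{M_n}\big(r_n+\|\beta_{r_n,R}[u_n]\|_{L^2(Q)}\big)\to0.\tag{3.11}$$

Put $\eta_n=M_n^{-1/4}$, $G_n=G_{r_n}[u_n]$, $\beta_n=\beta_{r_n,R}[u_n]$, and

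$$\Theta_n=1+|u_n|^2+|G_n|^2+e^{2M_n}\beta_n^2+\big(|\nabla u_n|^2+h_n|\mathbb Du_n|^2+h_n\lambda_n^2\big)_{Rr_n}.$$

By (3.6), (3.7) and (3.11), $\limsup_n\|\Theta_n\|_{L^1(Q)}$ is bounded independently of $R$.

**Lemma 3.3.** *For each $\varepsilon>0$ there are $L\ge1$, an integer $R\ge e^{\sqrt{TL}}$, and sets $\Omega_n\subset\Omega$ with $\limsup_n\int_{\Omega\setminus\Omega_n}h_0\le\varepsilon$, such that for $y\in\Omega_n$,*

$$L^{-1}\le h_0(y)\le L,\qquad\inf_t\operatorname{dist}(X_n(t,y),\partial\Omega)\ge L^{-1},\qquad\int_0^T\Theta_n(t,X_n(t,y))\,dt\le L.\tag{3.12}$$

*Moreover, uniformly in $y\in\Omega_n$,*

$$\begin{gathered}\int_0^T\Big(e^{2M_n}\beta_n^2+\eta_n^{-2}\big(h_n\lambda_n1_{\{\lambda_n>M_n\}}\big)_{Rr_n}\Big)(t,X_n(t,y))\,dt\to0,\\ \big(|h_{0,n}-h_0(y)|+|A_{0,n}-A_0(y)|\big)_{Rr_n}(y)\to0.\end{gathered}\tag{3.13}$$

**Proof.** We have $|\log J_n(t,y)|\le\lambda_n(0,y)$. By (3.7), there is $k$ such that, for large $n$, the inequalities $k^{-1}\le h_0\le k$ and $\inf_tJ_n\ge k^{-1}$ hold outside a set of $h_0\,dy$-measure $\varepsilon/2$. On the set $\Omega_n'$ where they hold, every $f\ge0$ satisfies

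$$\int_{\Omega_n'}h_0(y)\int_0^Tf(t,X_n(t,y))\,dt\,dy\le k^2\int_Qf.\tag{3.14}$$

Apply (3.14) to $\Theta_n$ and to $|u_n|/\operatorname{dist}(\cdot,\partial\Omega)$. The latter is bounded in $L^2(Q)$ by Hardy's inequality, and it controls the derivative of $\log\operatorname{dist}(X_n,\partial\Omega)$. Discard a thin boundary layer of labels and use Chebyshev's inequality. This gives (3.12) with $L$ independent of $R$, and we then fix $R$.

By (3.7), $\int_Qh_n\lambda_n1_{\{\lambda_n>M_n\}}\le C\eta_n^4$. Together with (3.11) and (3.14), this shows that the first quantity in (3.13) tends to zero in $L^1(\Omega_n';h_0\,dy)$. The second tends to zero in $L^1(\Omega)$. Removing sets of vanishing measure makes both convergences uniform. $\square$

#### 3.3.2 The estimate along a trajectory

The next lemma is the main step of the proof.

**Lemma 3.4.** *For $y\in\Omega_n$ there are functions $h^*(t),A^*(t)$ and a set $\mathcal T=\mathcal T_n(y)\subset(0,T)$ with the following properties, where $X=X_n(t,y)$. Uniformly in $y\in\Omega_n$, we have $|(0,T)\setminus\mathcal T|\to0$ and*

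$$\sup_{t\in\mathcal T}\big(|h_n-h^*|+|A_n-A^*|\big)_{2\rho_n}(t,X)\to0,\tag{3.15}$$

$$\int_{\mathcal T}\big(|\mathbb Du_n-\operatorname{sym}G_n(t,X)|^2\big)_{2\rho_n}(t,X)\,dt\to0.\tag{3.16}$$

**Proof.** We omit the index $n$ and write $\sigma=\Sigma_n(P,\mathbb Du)$. The functions $G,\beta,\Theta$ are evaluated at $(t,X(t))$, and $\langle\cdot\rangle$ denotes the mean over $B_{Rr}(X(t))$. For large $n$ this disc lies in $\Omega$. Constants may depend on $L$ and $R$, and all terms $o(1)$ are uniform in $y\in\Omega_n$.

*Step 1: the moving frame.* Put

$$\ell(t,x)=X'(t)+G(t)(x-X(t)),\qquad w=u-\ell.$$

Then $\langle|w|^2\rangle=r^2\beta^2$ and $\langle|\nabla w|^2\rangle\le C\Theta$. So Lemma 5.1 applies to $w$ with $N=C\sqrt\Theta$.

Let $F'=GF$ with $F(0)=\mathbb I$. By (3.12), $F$ and $F^{-1}$ have operator norm at most $R$. The function

$$\varphi(t,x)=K\big(F(t)^{-1}(x-X(t))/r\big)$$

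is supported in $B_{Rr}(X)$ and equals one on $B_{2\rho}(X)$. It satisfies $r|\nabla\varphi|\le C\sqrt\varphi$ and $\partial_t\varphi+\ell\cdot\nabla\varphi=0$. Consequently,

$$\frac d{dt}\langle\varphi f\rangle=\langle f\,w\cdot\nabla\varphi\rangle+\big\langle\varphi\,(\partial_tf+\operatorname{div}(fu))\big\rangle\tag{3.17}$$

for bounded $f$ that are Lipschitz along trajectories, uniformly in the label.

*Step 2: three functionals.* Let $(h^*,A^*)$ be given by Lemma 3.1 with data $(h_0(y),A_0(y))$ and Jacobian $\det F$. Let $P^*$ be the corresponding strength. For each label $y'\in\Omega$, define

$$d(t,y')=|h_{0,n}(y')-h_0(y)|+|A_{0,n}(y')-A_0(y)|+\int_0^t|\operatorname{div}w(\tau,X_n(\tau,y'))|\,d\tau,$$

$$\xi(t,X_n(t,y'))=\min\{2Ld(t,y'),1\}^2.$$

The integral in $d$ bounds $|\log J_n(\cdot,y')-\log\det F|$ on $[0,t]$. Hence (3.1)–(3.2) give

$$c\le h\le C,\qquad|h-h^*|+|A-A^*|+|P-P^*|\le C\sqrt\xi\qquad\text{on }\{\xi<1\}.\tag{3.18}$$

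On $\{\xi=1\}$ we have $|P-P^*|\le C(1+h)$. Thus, in all of $Q$,

$$\frac{|P-P^*|^2}{1+h}\le C\xi(1+h),\qquad0\le(\partial_t+u\cdot\nabla)\xi\le C\sqrt\xi\,|\operatorname{div}w|\,1_{\{\xi<1\}}.\tag{3.19}$$

Let $\tilde\ell(t,\cdot)$ be the orthogonal projection of $u(t,\cdot)$ onto the affine vector fields in $L^2(\varphi h\,dx)$, and put $\tilde w=u-\tilde\ell$. By the regularity and positivity in Lemma 3.2, $\tilde\ell$ is absolutely continuous in $t$. Define

$$E=\tfrac12\langle\varphi h|\tilde w|^2\rangle,\qquad Y=\langle\varphi h\lambda1_{\{\lambda>M\}}\rangle,\qquad Z=\big\langle\varphi\,\xi\,(1+h1_{\{\lambda\le M\}})\big\rangle,$$

$$\mathcal T=\{t:E(t)+Y(t)<\eta^2\}.$$

Lemma 5.1 gives $E\le\frac12\langle h|w|^2\rangle\le Cr^2\Theta^2$. So $\{E\ge\eta^2/2\}$ has measure at most $Cr/\eta=o(1)$. By (3.13), $\{Y\ge\eta^2/2\}$ has measure $o(1)$, and $Z(0)=o(1)$. In particular, $|(0,T)\setminus\mathcal T|=o(1)$.

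Let $[0,t_*]\subset[0,T]$ be the largest initial interval on which $Z\le1/(8R^4)$. For $t\le t_*$, the set $\{\xi<1\}$ fills at least half of $B_{2\rho}(X)$. In Steps 3–5 we consider times $t\in\mathcal T\cap[0,t_*]$. At these times $\langle\varphi h\rangle\le C+Z+Y\le C$.

*Step 3: thick ice.* Since $\lambda$ is transported, $f=h\lambda1_{\{\lambda>M\}}$ solves $\partial_tf+\operatorname{div}(fu)=sf$. By (3.17), Lemma 5.1 and the Cauchy–Schwarz inequality,

$$\begin{aligned}Y'&\le CY+C\sqrt\Theta\,\big(\langle\sqrt\varphi\,h\lambda^{3/2}1_{\{\lambda>M\}}\rangle+e^{-M}\big)\\&\le CY+C\sqrt\Theta\,\big(\sqrt{Y\Theta}+e^{-M}\big)\le C\eta\Theta.\end{aligned}\tag{3.20}$$

Set $\vartheta^2=e^{2M}\beta^2+\eta^2\Theta$. Then $\vartheta^2\le2\Theta$ and $\int_0^T\vartheta^2=o(1)$. Use $h\le e^M$ on $\{\lambda\le M\}$ and Lemma 5.1 on the complement. This gives

$$\langle\varphi(1+h)|w|^2\rangle\le Cr^2\big(e^M\beta^2+\Theta(Y+e^{-M})\big)\le Cr^2\vartheta^2.$$

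The field $\tilde\ell-\ell$ is the projection of $w$, so $\langle\varphi h|\tilde\ell-\ell|^2\rangle\le Cr^2\vartheta^2$. Since $h\ge c$ on half of $B_{2\rho}(X)$, Lemma 5.3 yields

$$r^{-1}\sup_{B_{Rr}(X)}|\tilde\ell-\ell|+|\nabla(\tilde\ell-\ell)|\le C\vartheta,\qquad\langle\varphi(1+h)|\tilde w|^2\rangle\le Cr^2\vartheta^2.\tag{3.21}$$

Thus Lemma 5.1 also applies to $\tilde w$ with $N=C\sqrt\Theta$. The global bound (3.7) gives $r^2\langle h\lambda^2\rangle\le C$, and so

$$\big\langle h(|w|^4+|\tilde w|^4)\big\rangle^{1/2}\le Cr^2\Theta\,\big(\langle h\lambda^2\rangle+1\big)^{1/2}\le Cr\Theta.\tag{3.22}$$

*Step 4: local kinetic energy.* Test (3.5) with $\varphi\tilde w$. We have

$$(\partial_t+u\cdot\nabla)u=(\partial_t+u\cdot\nabla)\tilde w+\tilde w\cdot\nabla\tilde\ell+(\partial_t\tilde\ell+\tilde\ell\cdot\nabla\tilde\ell).$$

The last bracket is affine in $x$, hence orthogonal to $\tilde w$ in $L^2(\varphi h\,dx)$. With (3.17) we find

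$$\begin{aligned}E'+\langle\varphi\,\sigma:\mathbb Dw\rangle={}&\tfrac12\langle h|\tilde w|^2w\cdot\nabla\varphi\rangle+\big\langle\varphi h\big(\tfrac s2|\tilde w|^2-(\tilde w\cdot\nabla\tilde\ell)\cdot\tilde w\big)\big\rangle+\langle\varphi\,\mathbf f\cdot\tilde w\rangle\\&+\big\langle\sigma:\big(\varphi\,\mathbb D(\tilde\ell-\ell)-\tilde w\otimes\nabla\varphi\big)\big\rangle-\tfrac1n\langle\nabla^4u:\nabla^4(\varphi\tilde w)\rangle\\=:{}&I_1+I_2+I_3+I_4+I_5.\end{aligned}$$

By $r|\nabla\varphi|\le C\sqrt\varphi$ and (3.22),

$$|I_1|\le Cr^{-1}\sqrt E\,\langle h|\tilde w|^2|w|^2\rangle^{1/2}\le C\eta\Theta.$$

Since $|\nabla\tilde\ell|\le C\sqrt\Theta$, we have $|I_2|\le C\eta^2\Theta$. On the disc, (3.4) gives $|\mathbf f|\le Ch(\Theta+|w|^2)$, so

$$|I_3|\le C\sqrt E\,\big(\Theta\langle\varphi h\rangle^{1/2}+\langle h|w|^4\rangle^{1/2}\big)\le C\eta\Theta.$$

By (3.3), $\langle|\sigma|^2/(1+h)\rangle\le C\Theta$. Hence (3.21) gives $|I_4|\le C\sqrt\Theta\,\vartheta$.

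In $I_5$, the leading term $-\frac1n\langle\varphi|\nabla^4u|^2\rangle$ is nonpositive. Lemma 5.3 gives $\|\tilde\ell\|_{H^3(B_{Rr}(X))}\le C\|u\|_{L^\infty}$. Therefore

$$I_5\le I_*:=Cr^{-6}n^{-1}\|u\|_{H^4}\|u\|_{H^3}\le Cr^{-6}n^{-1}\|u\|_{H^4}^{5/3}\|u\|_{H^1}^{1/3}.$$

By (3.6) and (3.10), $\int_0^TI_*\le Cr^{-6}n^{-1/6}=o(1)$. Adding (3.20) and using $\eta\Theta\le\sqrt\Theta\,\vartheta$, we obtain

$$(E+Y)'+\langle\varphi\,\sigma:\mathbb Dw\rangle\le C\sqrt\Theta\,\vartheta+I_*.\tag{3.23}$$

*Step 5: monotonicity.* Let $\sigma^*=\Sigma_n(P^*,\operatorname{sym}G)$, which does not depend on $x$. Integration by parts gives $|\langle\varphi\,\sigma^*:\mathbb Dw\rangle|\le C\sqrt\Theta\,\beta$. Since $\mathbb Dw=\mathbb Du-\operatorname{sym}G$, (1.7) and (3.19) imply

$$\begin{aligned}(\sigma-\sigma^*):\mathbb Dw&\ge c(1+h)|\mathbb Dw|^2-C|P-P^*|(1+|G|)|\mathbb Dw|\\&\ge\tfrac c2|\mathbb Dw|^2-C\Theta\,\xi(1+h).\end{aligned}$$

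Moreover, $\langle\varphi\xi(1+h)\rangle\le Z+Y\le Z+\eta^2$. Thus (3.23) becomes

$$(E+Y)'+c\langle\varphi|\mathbb Dw|^2\rangle\le C\Theta Z+C\sqrt\Theta\,\vartheta+I_*\qquad\text{a.e. on }\mathcal T\cap[0,t_*].$$

The function $1_{\mathcal T}(E+Y)'$ is the derivative of $\min\{E+Y,\eta^2\}$, so its integral over any interval is at least $-\eta^2$. It follows that

$$\int_0^t1_{\mathcal T}\langle\varphi|\mathbb Dw|^2\rangle\le C\int_0^t\Theta Z+o(1),\qquad t\le t_*.\tag{3.24}$$

*Step 6: Gronwall's lemma.* Apply (3.17) to $f=\xi(1+h1_{\{\lambda\le M\}})$. The material derivative of $\xi$ vanishes outside $\{\xi<1\}$, and $h\le C$ on that set. So (3.19) gives, for a.e. $t\le t_*$,

$$Z'\le Ce^M\beta+C(1+|G|)Z+C\sqrt Z\,\langle\varphi|\mathbb Dw|^2\rangle^{1/2}.$$

The first term has integral $o(1)$ by (3.13). On $\mathcal T$, the last term is at most $CZ+\langle\varphi|\mathbb Dw|^2\rangle$. Outside $\mathcal T$ it is at most $C\sqrt\Theta$, and

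$$\int_{(0,T)\setminus\mathcal T}\sqrt\Theta\le\big(L\,|(0,T)\setminus\mathcal T|\big)^{1/2}=o(1).$$

With (3.24), we arrive at $Z(t)\le C\int_0^t\Theta Z+o(1)$. Gronwall's lemma and (3.12) give $\sup_{[0,t_*]}Z=o(1)$. By continuity, $t_*=T$ for large $n$.

Now (3.24) is (3.16), since $\varphi=1$ on $B_{2\rho}(X)$. Finally, (3.18) gives

$$\langle\varphi(|h-h^*|+|A-A^*|)\rangle\le C(\sqrt Z+Z+Y),$$

which proves (3.15). $\square$

#### 3.3.3 Strong convergence of $\{(h_n,A_n)\}_{n\ge1}$

Fix $\varepsilon>0$ and set $Q_n=\{(t,X_n(t,y)):y\in\Omega_n,\ t\in\mathcal T_n(y)\}$. By (3.1) and Lemmas 3.3 and 3.4,

$$\int_{Q\setminus Q_n}h_n\le C\varepsilon+o(1).\tag{3.25}$$

Here and below, the constant multiplying $\varepsilon$ is independent of $L$ and $R$.

Write $\operatorname{osc}_nf(t,x)$ for the mean of $|f-(f)_{\rho_n}(t,x)|$ over $B_{\rho_n}(x)$. Suppose that $\{t\}\times B_{\rho_n}(x)$ meets $Q_n$. Then $B_{\rho_n}(x)$ lies in one of the discs of (3.15), and so

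$$\operatorname{osc}_nh_n+\operatorname{osc}_nA_n\le\omega_n\quad\text{at }(t,x),$$

for some sequence $\omega_n\to0$.

Let $N_n$ be the set of $(t,x)$ where this inequality fails. Discs centred on $N_n$ do not meet $Q_n$. Thus (3.25) gives $\int_{N_n}(h_n)_{\rho_n}\le C\varepsilon+o(1)$. By (3.10), the same bound holds for $(h)_{\rho_n}$. All the functions involved vanish outside a fixed bounded set, so

$$\begin{aligned}\|h_n-h\|_{L^1(Q)}&=\int_0^T\!\!\int_{\mathbb R^2}(|h_n-h|)_{\rho_n}\\&\le\int_{N_n}(h_n+h)_{\rho_n}+\int_{N_n^c}\big(\operatorname{osc}_nh_n+|(h_n-h)_{\rho_n}|+\operatorname{osc}_nh\big)\le C\varepsilon+o(1).\end{aligned}$$

By the domination $A_n\le Ch_n$, the same computation applies to $A_n$. Since $\varepsilon$ is arbitrary,

$$h_n\to h,\qquad A_n\to A,\qquad P_n\to P\qquad\text{in }L^1(Q),\tag{3.26}$$

where $P$ is given by (1.5).

#### 3.3.4 Convergence of $\{\mathbb Du_n\}_{n\ge1}$ on the ice

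Put $v_n=u_n-u$. By (3.10), and by Lemma 5.2 applied to $u$, we have $\beta_{r_n,1}[v_n]\to0$ in $L^2(Q)$.

By (3.26), for $(t,x)\in\{h>0\}$ outside a set of vanishing measure, $h_n\ge h(t,x)/2$ on half of $B_{r_n}(x)$. At such points, Lemma 5.3 applied to $z\mapsto v_n(x)+G_{r_n}[v_n](x)z$ gives

$$|G_{r_n}[v_n]|^2\le C\beta_{r_n,1}[v_n]^2+\frac{C}{h\,r_n^2}\big(h_n|v_n|^2\big)_{r_n}.$$

By (3.10), the right-hand side tends to zero in measure on $\{h>0\}$. Hence $G_n\to\nabla u$ in measure there.

Integrate (3.16) against $h_{0,n}\,dy$ over $\Omega_n$ and change variables. Using (3.25), (3.26) and the convergence of $G_n$, we obtain

$$\limsup_n\int_Qh\,\big(\min\{1,|\mathbb Du_n-\mathbb Du|\}\big)_{2\rho_n}\le C\varepsilon.$$

We may move the average onto $h$, and $(h)_{2\rho_n}\to h$ in $L^1$. Letting $\varepsilon\to0$ and passing to a subsequence, we conclude that

$$\mathbb Du_n\to\mathbb Du\qquad\text{a.e. on }\{h>0\}.\tag{3.27}$$

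### 3.4 Passage to the limit

We may assume that the convergences (3.26) also hold a.e. Since $\int_Qh_n|u|^2\to\int_Qh|u|^2$, (3.9) gives, along a subsequence,

$$\sqrt{h_n}\,u_n\to\sqrt h\,u\ \text{ in }L^2(Q),\qquad u_n\to u\ \text{ a.e. on }\{h>0\}.$$

Thus $h_nu_n$, $h_nu_n\otimes u_n$ and all source terms converge in $L^1(Q)$. So does $\mathbf f_n$, by (3.4) and Vitali's theorem.

By (3.6), we may assume $\varpi_n\rightharpoonup\varpi\ge0$ in $L^2(Q)$. Since $A_n\to A$ strongly in $L^2(Q)$, the identity $(1-A_n)\varpi_n=0$ passes to the limit, and so does the flux $A_nu_n$. This proves the balances of thickness and concentration.

Write $D_n=\mathbb Du_n$ and $D=\mathbb Du$. By (3.6) and (3.26), the sequence $h_n(1+|D_n|)$ is equi-integrable and tends to zero in $L^1(\{h=0\})$. With (1.7) and (3.27), this gives

$$\Sigma(P_n,D_n)-\zeta_0\mathbb LD_n\to\Sigma(P,D)-\zeta_0\mathbb LD,\qquad P_nD_n\to PD\qquad\text{in }L^1(Q).$$

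Hence $\Sigma(P_n,D_n)\rightharpoonup\Sigma(P,D)$ in $L^1(Q)$.

Let $\Xi$ be a weak-$*$ limit of $\nabla\Phi_n(D_n)$ in $L^\infty(Q)$. On $\{h>0\}$, $D_n\to D$ strongly in $L^1$. So for each symmetric $D'$ we may pass to the limit in

$$\Phi_n(D')\ge\Phi_n(D_n)+\nabla\Phi_n(D_n):(D'-D_n).$$

This shows that $\Xi\in\partial\Phi(D)$ a.e. on $\{h>0\}$. The eighth-order term in (3.5) vanishes in the limit by (3.6). The balance of momentum follows.

It remains to prove (2.1), which holds for the approximate solutions. The kinetic energy converges for a.e. $\tau$ along a subsequence. The integrals of $S_h|u_n|^2$ and $P_n\nabla\Phi_n(D_n):D_n$ converge as well. By (3.4) and Fatou's lemma, $\limsup\int\mathbf f_n\cdot u_n\le\int\mathbf f\cdot u$.

On $\{h>0\}$, Fatou's lemma also applies to $\Sigma(P_n,D_n):D_n\ge-Ch_n$. On $\{h=0\}$, put $D^k=D1_{\{|D|\le k\}}$ and use monotonicity:

$$\Sigma(P_n,D_n):D_n\ge\Sigma(P_n,D_n):D^k+\Sigma(P_n,D^k):(D_n-D^k).$$

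The integral of the right-hand side over this set tends to that of $\zeta_0\mathbb LD^k:D^k$. Letting $k\to\infty$ gives (2.1). Theorem 2.1 is proved. $\square$

## 4 Concluding remarks

- Both parts of the lower bound on the viscosity are used. The constant part gives $u\in L^2(0,T;H_0^1)$. The part proportional to $P$ gives (3.7), which is exactly what (3.22) requires. Plastic dissipation alone would give only an $L\log L$ bound for $h$. The limits $\zeta_1\to0$ and $\zeta_0\to0$, and with them the purely plastic model, are not treated here.

- Our sources vanish at $h=0$, so the formation of new ice in completely open water is excluded. The reason is that Lemma 3.4 follows only trajectories that carry ice initially.

- The particular form of (1.5) plays no role. It suffices that $P(h,A)$ is locally Lipschitz and comparable to $h$. No monotonicity of $P$ is needed.

- We make no claim about the uniqueness of weak solutions.

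## 5 Appendix

### 5.1 A weighted form of Trudinger's inequality

**Lemma 5.1.** *Let $B$ be a disc of radius $\rho$, with mean $\langle\cdot\rangle$. Let $v\in H^1(B)$ and $N^2\ge\langle|\nabla v|^2+\rho^{-2}|v|^2\rangle$. Let $\lambda\ge1$, $0\le h\le e^\lambda$ and $0\le\omega\le1$ be measurable. Then, for $j\in\{0,1\}$ and $1\le m\le4$,*

$$\langle\omega h\lambda^j|v|^m\rangle\le C(\rho N)^m\big(\langle\omega h\lambda^{j+m/2}\rangle+\|\omega e^{-\lambda}\|_\infty\big).$$

*Moreover, bounded subsets of $L\log L(\Omega)$ are precompact in $H^{-1}(\Omega)$.*

**Proof.** By Trudinger's inequality [22] and scaling, $z=|v|/(C_0\rho N)$ satisfies $\langle e^{z^2}\rangle\le C$, with absolute constants $C_0$ and $C$. Where $z^2\le4\lambda$, we have $h\lambda^jz^m\le Ch\lambda^{j+m/2}$. Elsewhere,

$$h\lambda^jz^m\le e^{-\lambda}e^{z^2/2}z^{2j+m}\le Ce^{-\lambda}e^{z^2}.$$

This proves the inequality.

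For the last assertion, take $B\supset\Omega$, $h=|f|$, $\lambda=\log(e+|f|)$, $\omega=1_{\{|f|>k\}}$, $j=0$ and $m=1$. Then $\|f1_{\{|f|>k\}}\|_{H^{-1}}\le C(\log k)^{-1/2}$ for $k\ge2$, uniformly on bounded subsets of $L\log L$. The remaining part of $f$ is bounded in $L^2$, which embeds compactly in $H^{-1}$. $\square$

### 5.2 A square function estimate

**Lemma 5.2.** *For $v\in H^1(\mathbb R^2;\mathbb R^2)$,*

$$\sum_{j\in\mathbb Z}\|\beta_{2^{-j},R}[v]\|_{L^2}^2\le C(R)\|\nabla v\|_{L^2}^2.$$

**Proof.** Let $k$ be the Fourier variable and $|z|\le Rr$. The multiplier of $v\mapsto r^{-1}\big(v(\cdot+z)-v-G_r[v]z\big)$ satisfies

$$r^{-1}\big|e^{ik\cdot z}-1-i(k\cdot z)\widehat{K_1}(rk)\big|\le C(R)\,|k|\min\{r|k|,(r|k|)^{-1}\}.$$

The squares of these minima are summable over dyadic $r$, uniformly in $k$. Plancherel's theorem gives the claim. $\square$

### 5.3 Affine maps

**Lemma 5.3.** *Let $l$ be affine, $k\ge1$, and $S\subset B_\rho$ with $|S|\ge|B_\rho|/2$. Then*

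$$\sup_{B_{k\rho}}|l|^2+\rho^2|\nabla l|^2\le C(k)\,\rho^{-2}\int_S|l|^2.$$

**Proof.** We may assume that $l$ is scalar, $\rho=1$ and $\sup_{B_1}|l|=1$. The left-hand side is then at most $C(k)$. If $|\nabla l|\le1/4$, then $|l|\ge1/2$ on $B_1$. Otherwise $\{|l|<c\}$ is a strip of width at most $8c$, which covers at most half of $S$ when $c$ is a small absolute constant. In both cases $\int_S|l|^2$ is bounded below. $\square$

The standard results used without comment (Schaefer's theorem, Galerkin approximation, and the inequalities of Korn and Hardy) can be found in [7, 12, 13].
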